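\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand\cA{\mathcal A}
\newcommand\eps{\varepsilon}

\title{The Erd\H{o}s--Hajnal property for a path with a pendant leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if $T$ is obtained from a path by attaching a leaf to any one of its vertices, then every $n$-vertex graph with no induced copy of $T$ has a clique or a stable set of size at least $n^{c}$, where $c>0$ depends only on $T$. This establishes the Erd\H{o}s--Hajnal conjecture for all the subdivided claws $S_{1,a,b}$. The proof reduces the problem to the recently settled case of paths. Its main step shows that every $T$-free graph contains many large vertex sets, each two of which are nearly complete or nearly anticomplete.
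\end{abstract}

\section{Overview}

Fix a tree $T$, and call a graph\footnote{Graphs are finite and simple, $|G|$ is the number of vertices of $G$, and $P_L$ is the path on $L$ vertices.} \emph{$T$-free} if none of its induced subgraphs is isomorphic to $T$. Reed and Yuditsky \cite{RYa} showed that when $\alpha(T)>2$, almost every $T$-free graph can be partitioned into $\alpha(T)-1$ parts, each of which is $P_4$-free. In \cite{RYb} they used their description to prove the Gy\'arf\'as--Sumner conjecture for almost every $T$-free graph. Since $P_4$-free graphs are perfect, their partition also gives a clique or stable set of polynomial size in a typical $T$-free graph. Loebl, Reed, Scott, Thomason and Thomass\'e \cite{LRSTT10} had obtained this last conclusion for every excluded graph.

Results of this kind are motivated by conjectures about \emph{every} graph in the class, and the subject of this paper is one of those conjectures.

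\begin{definition}
A graph $H$ has the \emph{Erd\H{o}s--Hajnal property} if there is a $c>0$ such that every $H$-free graph $G$ has a clique or a stable set of size at least $|G|^c$.
\end{definition}

Erd\H{o}s and Hajnal \cite{EH89} conjectured that all graphs have this property. Alon, Pach and Solymosi \cite{APS01} showed that it is preserved when one graph is substituted for a vertex of another. So the cases that matter are the \emph{prime} graphs, which cannot be built from smaller graphs by substitution. Few of these have been settled, even among trees. The path $P_5$ was handled by Nguyen, Scott and Seymour \cite{NSS7}. Very recently Nguyen \cite{N26}, and Huang, Zhou and Zhou \cite{HZZ26}, proved the conjecture for all paths.

Let $S_{1,a,b}$ be the tree formed by three paths with $1$, $a$ and $b$ edges which share one end, the \emph{centre}, and are otherwise disjoint. Thus $S_{1,a,b}$ is a path with one leaf attached, and it is prime when $a,b\ge2$. The smallest of these prime trees is $S_{1,2,2}$, the running example $M_6$ of \cite{RYa}. Huang, Ju and Zhou \cite{HJZ26} proved that it has the Erd\H{o}s--Hajnal property. To our knowledge it is the only prime tree, other than the paths, for which this was known.

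Our main result covers the whole family.

\begin{theorem}\label{main}
For all $a,b\ge1$, the tree $S_{1,a,b}$ has the Erd\H{o}s--Hajnal property.
\end{theorem}

Substituting stable sets for leaves, and then trees for the vertices of a stable set, we obtain the following from \cite{APS01}.

\begin{corollary}\label{forests}
Let $T$ be a forest. Suppose that in each component with at least three vertices, the non-leaves form a path $v_1\cdots v_r$, and at most one of $v_2,\dots,v_{r-1}$ is adjacent to a leaf. Then $T$ has the Erd\H{o}s--Hajnal property.
\end{corollary}

This includes every tree on at most seven vertices except the one obtained by subdividing each edge of a claw once.

Here is the idea of the proof. Suppose we have many large disjoint sets, called blocks, such that between any two of them almost all or almost none of the possible edges are present. Record which pairs are dense in a graph, the pattern. If the pattern has no long induced path, then the theorem for paths finds a large clique or stable set in it. If it has a long induced path, then a single exceptional edge or non-edge between blocks near the middle of that path creates a pendant leaf. So in an $S_{1,a,b}$-free graph these blocks are joined \emph{exactly} as the pattern prescribes. No outside vertex can then have both a neighbour and a non-neighbour in each of them, since it too would create a pendant leaf. This allows us to pass from approximate structure to exact structure.

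Most of the work lies in finding the blocks with only a polynomial loss in size.

\begin{definition}
A \emph{blockade} is a sequence of disjoint nonempty sets of vertices, its \emph{blocks}. Its \emph{length} is the number of blocks and its \emph{width} is the size of a smallest block. A blockade of length $m$ is \emph{nearly pure} if the edge density between any two of its blocks is at most $1/m$ or at least $1-1/m$.
\end{definition}

\begin{theorem}\label{approx}
Let $k\ge1$ and $m\ge10$ be integers, and let $d=208k+200$. Every $S_{1,k,k}$-free graph $G$ with $|G|\ge m^d$ has a nearly pure blockade of length $m$ and width at least $|G|/m^d$.
\end{theorem}

Nguyen, Scott and Seymour \cite{NSS5} obtained blockades of this kind when a path is excluded. Our proof of Theorem \ref{approx} is self-contained. It grows a path one vertex at a time, in the spirit of Gy\'arf\'as \cite{G87}, but does so for many pairs of blocks at once. The new difficulty is to attach the leaf along the way, and we resolve it by counting traces of neighbourhoods.

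Several ideas are taken from earlier work. The clustering in Lemma \ref{split} is modelled on the regularity lemma of Lov\'asz and Szegedy \cite{LS10} for graphs of bounded VC-dimension. The last two steps of Section \ref{proof} follow the iterative sparsification method of Nguyen, Scott and Seymour \cite{NSS6,NSS7}. The use of anticonnected blocks, and the application of a known case of the conjecture to the blocks on which a vertex is mixed, also come from that line of work; see \cite{NSS6,NSS7,HJZ26}. The minimal counterexample for $\alpha\omega$ is as in \cite{CSSS23}.

In Section \ref{handles} we set out our terminology and the results we quote. In Section \ref{structure} we prove Theorem \ref{approx}. In Section \ref{proof} we deduce Theorem \ref{main}.

We remark that Theorem \ref{main} uses the theorem for paths and does not reprove it. Our argument does not reach trees with two leaves attached far apart in the middle of a path, or subdivided claws in which all three legs have at least two edges.

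Since $S_{1,a,b}$ is an induced subgraph of $S_{1,k,k}$ for $k=\max(a,b)$, we fix $k\ge1$ for the rest of the paper and put $H=S_{1,k,k}$.

\section{Blockades and Handles}\label{handles}

\subsection{Terminology and Quoted Results}

For disjoint nonempty sets $X,Y\subseteq V(G)$, let $d(X,Y)$ be the number of edges between them divided by $|X||Y|$. They are \emph{complete} if $d(X,Y)=1$ and \emph{anticomplete} if $d(X,Y)=0$. A blockade is complete (anticomplete) if every two of its blocks are. A vertex $v\notin X$ is \emph{mixed} on $X$ if it has both a neighbour and a non-neighbour in $X$.

A set $X$ is \emph{anticonnected} if the complement of $G[X]$ is connected. The \emph{anticomponents} of $X$ are the vertex sets of the components of this complement. We say that $X$ is \emph{$\eps$-restricted} if $G[X]$ or its complement has maximum degree at most $\eps|X|$.

The proof of Theorem \ref{main} quotes two results.

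\begin{theorem}[\cite{N26,HZZ26}]\label{paths}
For every $L$ there is a $c\in(0,1]$ such that every $P_L$-free graph $J$ has a clique or stable set of size at least $|J|^c$.
\end{theorem}

\begin{theorem}[R\"odl \cite{R86}]\label{rodl}
For every graph $F$ and $\eps>0$ there is a $\delta\in(0,1]$ such that every $F$-free graph $G$ has an $\eps$-restricted set of size at least $\delta|G|$.
\end{theorem}

R\"odl's theorem is usually stated for edge density. The form above follows by deleting vertices of large degree.

\subsection{Two Kinds of Handle}

Let $x$ be a vertex and let $Y$ be a set of vertices not containing $x$. A \emph{handle at $x$ avoiding $Y$} is an induced subgraph $Q$ containing $x$, such that every vertex of $Q-x$ lies outside $Y$ and has no neighbour in $Y$. The vertex $x$ itself may have neighbours in $Y$. We use two kinds of handle.
\begin{itemize}
\item A \emph{path handle of length $j$} is a path with $j$ edges which has $x$ as an end.
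\item A \emph{branched handle of depth $j$} is a copy of $S_{1,k,j}$ in which $x$ is the far end of the third leg. We allow $j=0$, in which case $x$ is the centre.
\end{itemize}
A path handle contains path handles of all smaller lengths. A branched handle of depth at least $k$ contains an induced copy of $H$.

\begin{observation}\label{extend}
Let $Q$ be a handle at $s$ avoiding $W$. Let $x\in W$ be adjacent to $s$, and let $Y\subseteq W$ contain no neighbour of $s$. Then adding $x$ to $Q$ gives a handle at $x$ avoiding $Y$. It is of the same kind as $Q$, and its length or depth is greater by one.
\end{observation}

\begin{proof}
As $x\in W$, its only neighbour in $Q$ is $s$. No vertex of $Q$ is in $Y$ or has a neighbour in $Y$.
\end{proof}

\section{An Approximation to Theorem \ref{main}}\label{structure}

In this section we prove Theorem \ref{approx}. We fix a graph $G$ and an integer $m\ge10$, and put $t=m^8$. Two disjoint nonempty sets $X,Y$ are \emph{active} with each other if
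\[
d(X,Y)<1-1/t.
\]
Pairs which are not active are already nearly complete, so only active pairs need handles.

\begin{definition}
A blockade of length $t$ is a \emph{path $j$-system} if, whenever blocks $X$ and $Y$ are active with each other, every $x\in X$ has a path handle of length $j$ avoiding $Y$. It is a \emph{branched $j$-system} if, whenever blocks $X$ and $Y$ are active with each other, every $x\in X$ has a branched handle of depth at least $j$ avoiding $Y$.
\end{definition}

Every blockade of length $t$ is a path $0$-system. We shall improve it step by step until we find either a nearly pure blockade or a copy of $H$.

\subsection{Splitting a Block}

\begin{definition}
A \emph{splitting} of a blockade of length $t$ is a triple $(W,S,\cA)$ with the following properties.
\begin{itemize}
\item[(i)] $W$ is a block. $S$ is a set of vertices, each in a block active with $W$, and no two in the same block. In particular $|S|<t$.
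\item[(ii)] $\cA$ is a family of $t^7$ disjoint subsets of $W$, called \emph{atoms}, each of size at least $|W|/(2t^{11})$. No vertex of $S$ is mixed on an atom.
\item[(iii)] For an atom $X$, let its \emph{trace} $\sigma(X)$ be the set of vertices of $S$ which are complete to $X$. The traces of the atoms are distinct and all have the same size.
\end{itemize}
\end{definition}

By (iii), $\sigma(X)\setminus\sigma(Y)\ne\emptyset$ for all distinct atoms $X,Y$.

\begin{lemma}\label{split}
Let $(X_1,\dots,X_t)$ be a blockade of width at least $w$. Either it has a splitting, or $G$ has a nearly pure blockade of length $m$ and width at least $w/t^{10}$.
\end{lemma}

\begin{proof}
Put $\lambda=m^4$ and $\theta=t^{-10}$. Since $m\ge10$, we have $e^{-\lambda}\le\theta$. For $b,b'\in X_i$ let
\[
\rho_i(b,b')=\sum_{l}\frac{|(N(b)\triangle N(b'))\cap X_l|}{|X_l|},
\]
where the sum is over those $l\neq i$ for which $X_l$ is active with $X_i$. This function satisfies the triangle inequality.

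In each $X_i$, choose a maximal family of disjoint subsets, called \emph{clusters}, each of size at least $\theta|X_i|$ and of $\rho_i$-diameter at most $2\lambda$. Let $R_i$ be the set of vertices of $X_i$ in no cluster. By maximality,
\begin{equation}\label{ball}
\text{for all $b\in R_i$,}\quad |\{b'\in R_i:\rho_i(b,b')\le\lambda\}|<\theta|X_i|.
\end{equation}

\medskip\noindent
\emph{Case 1: $|R_i|\le|X_i|/2$ for every $i$.}
Independently for each $i$, choose a cluster $T_i\subseteq X_i$ with probability proportional to its size. Then choose $b_i,b_i'\in T_i$ uniformly and independently. Each of $b_i,b_i'$ is uniform on $X_i\setminus R_i$, so it equals any given vertex with probability at most $2/|X_i|$. Let
\[
e_{il}=\min\{d(T_i,T_l),\,1-d(T_i,T_l)\}.
\]

If $X_i$ and $X_l$ are not active with each other, then $\mathbb E e_{il}\le\Pr(b_ib_l\notin E(G))\le4/t$.

Suppose that they are active. Given $T_i$ and $T_l$ with density $p$, the probability that exactly one of $b_ib_l$ and $b_i'b_l'$ is an edge equals $2p(1-p)$, which is at least $e_{il}$. Comparing both pairs with $b_i'b_l$, we get
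\[
\mathbb E e_{il}\le\Pr\big(b_l\in N(b_i)\triangle N(b_i')\big)+\Pr\big(b_i'\in N(b_l)\triangle N(b_l')\big).
\]
Choices in different blocks are independent. So the sum of the right-hand side over all unordered active pairs is at most $2\sum_i\mathbb E\rho_i(b_i,b_i')\le4\lambda t$.

We can therefore fix the clusters so that $\sum_{i<l}e_{il}\le4\lambda t+2t\le6\lambda t$. For a uniformly random set of $m$ indices, the expected sum of $e_{il}$ over its pairs is at most
\[
6\lambda t\cdot\frac{m^2}{t^2}=\frac6{m^2}\le\frac1m.
\]
Hence some $m$ of the $T_i$ form a nearly pure blockade, and its width is at least $\theta w$.

\medskip\noindent
\emph{Case 2: $|R_i|>|X_i|/2$ for some $i$.}
Write $W=X_i$ and $R=R_i$. Choose one vertex uniformly and independently from each block active with $W$, and list these vertices as $s_1,\dots,s_r$, where $r<t$. For $b\in R$ and $0\le j\le r$, let $A_j(b)$ be the set of vertices of $R$ which have the same neighbours as $b$ in $\{s_1,\dots,s_j\}$.

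A vertex $b'\in R$ lies in $A_r(b)$ with probability at most $e^{-\rho_i(b,b')}$. So by \eqref{ball},
\[
\mathbb E|A_r(b)|\le(\theta+e^{-\lambda})|W|\le2\theta|W|.
\]
Fix $s_1,\dots,s_r$ so that the average of $|A_r(b)|$ over $b\in R$ is at most $2\theta|W|$. Then at least $|R|/2>|W|/4$ vertices $b\in R$ satisfy $|A_r(b)|\le4\theta|W|$.

Call $b$ \emph{unlucky} if $|A_j(b)|<|A_{j-1}(b)|/(8t)$ for some $j$. At step $j$ each class is divided into at most two parts, and at most one of them is this small. So each step accounts for at most $|W|/(8t)$ unlucky vertices, and there are at most $|W|/8$ in all.

Thus at least $|W|/8$ vertices $b$ are not unlucky and satisfy $|A_r(b)|\le4\theta|W|$. For each of them, let $j(b)$ be the least $j$ with $|A_j(b)|\le4\theta|W|$. We have $j(b)\ge1$, because $|R|>|W|/2$. Consequently
\[
\frac{\theta|W|}{2t}\le|A_{j(b)}(b)|\le4\theta|W|.
\]
At least $|W|/(8t^2)$ of these vertices have the same value $j$ of $j(b)$ and the same number of neighbours in $S=\{s_1,\dots,s_j\}$. They lie in at least $1/(32t^2\theta)\ge t^7$ different classes $A_j(b)$. Any $t^7$ of these classes are the atoms of a splitting.
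\end{proof}

\subsection{Lengthening the Handles}

\begin{lemma}\label{longer}
Let $(W,S,\cA)$ be a splitting of a path $j$-system. Then for all distinct atoms $X,Y$, every $x\in X$ has a path handle of length $j+1$ avoiding $Y$. If instead it is a splitting of a branched $j$-system, then every such $x$ has a branched handle of depth at least $j+1$ avoiding $Y$.
\end{lemma}

\begin{proof}
Take $s\in\sigma(X)\setminus\sigma(Y)$. The block containing $s$ is active with $W$, so $s$ has a handle of the appropriate kind avoiding $W$. Apply Observation \ref{extend}.
\end{proof}

In particular any $t$ of the atoms form a path $(j+1)$-system or a branched $(j+1)$-system, respectively.

\subsection{Using Atoms Whose Traces Nearly Agree}

It remains to turn path handles into branched handles. How we do this depends on the traces.

\begin{definition}
A splitting $(W,S,\cA)$ is \emph{scattered} if for every atom $Y$ and every $U\subseteq S$, fewer than $t^3$ atoms $X$ are active with $Y$ and satisfy $\sigma(X)\setminus\sigma(Y)=U$.
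\end{definition}

If a splitting is not scattered, then one vertex can serve as the leaf for a whole blockade.

\begin{lemma}\label{centre}
Suppose that a path $k$-system of width at least $w$ has a splitting which is not scattered. Then $G$ has a branched $0$-system of width at least $w/t^{13}$.
\end{lemma}

\begin{proof}
Let $(W,S,\cA)$ be the splitting. There are an atom $Z$, and $t^3$ atoms active with $Z$, such that the traces of these $t^3$ atoms all agree outside $\sigma(Z)$.

For each such atom $X$ we have $d(X,Z)<1-1/t$. So at least $|Z|/(2t)$ vertices of $Z$ have at least $|X|/(2t)$ non-neighbours in $X$. By averaging, one vertex $z\in Z$ has this property for at least $t^2/2\ge t$ of the atoms. Choose $t$ of them, and replace each chosen atom $X$ by $X'=X\setminus N(z)$. The new blockade has width at least $w/(4t^{12})\ge w/t^{13}$.

Let $X,Y$ be distinct chosen atoms, and let $x\in X'$. Take $s\in\sigma(X)\setminus\sigma(Y)$. The two traces agree outside $\sigma(Z)$, so $s\in\sigma(Z)$, and $s$ is adjacent to $z$. Let $Q$ be a path handle of length $k$ at $s$ avoiding $W$.

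The vertices $x$ and $z$ are non-adjacent and lie in $W$, and $s$ is the only neighbour of each of them in $Q$. So $Q$, $z$ and $x$ form an induced $S_{1,k,1}$ with centre $s$. Neither $z$ nor any vertex of $Q$ is in $Y'$ or has a neighbour in $Y'$. We have found a branched handle of depth $1$ at $x$ avoiding $Y'$.
\end{proof}

\subsection{Using Two Scattered Splittings}

If the splitting is scattered, we use it to obtain handles which avoid two blocks at once. A second splitting then supplies the leaf.

\begin{definition}
A path $k$-system is \emph{ordered} if for each block $Y$, the blocks active with $Y$ have a linear order with the following property. Whenever $X$ precedes $\widetilde X$, every $x\in X$ has a path handle of length $k$ avoiding $Y\cup\widetilde X$.
\end{definition}

\begin{lemma}\label{ordered}
If a path $k$-system has a scattered splitting, then some $t$ of its atoms form an ordered path $k$-system.
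\end{lemma}

\begin{proof}
Let $(W,S,\cA)$ be the splitting. Call a triple $(X,\widetilde X,Y)$ of distinct atoms \emph{bad} if $X$ and $\widetilde X$ are both active with $Y$ and
\[
\sigma(X)\setminus\sigma(Y)=\sigma(\widetilde X)\setminus\sigma(Y).
\]
Given $X$ and $Y$, fewer than $t^3$ atoms $\widetilde X$ complete a bad triple. So the expected number of bad triples among $t$ distinct atoms chosen at random is at most $t^3\cdot t^3/(t^7-2)<1$. Fix $t$ atoms with no bad triple. By Lemma \ref{longer} they form a path $k$-system.

For each chosen atom $Y$, order the chosen atoms $X$ active with $Y$ so that $|\sigma(X)\setminus\sigma(Y)|$ is non-increasing. Suppose that $X$ precedes $\widetilde X$. Then $\sigma(X)\setminus\sigma(Y)$ is different from $\sigma(\widetilde X)\setminus\sigma(Y)$ and is at least as large. So there is a vertex
\[
s\in\sigma(X)\setminus\big(\sigma(Y)\cup\sigma(\widetilde X)\big).
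\]
Apply Observation \ref{extend} to a path handle of length $k$ at $s$ avoiding $W$. This gives each $x\in X$ a path handle of length $k+1$, and hence one of length $k$, avoiding $Y\cup\widetilde X$.
\end{proof}

\begin{lemma}\label{leaf}
If an ordered path $k$-system has a scattered splitting, then some $t$ of its atoms form a branched $0$-system.
\end{lemma}

\begin{proof}
Let $(W,S,\cA)$ be the splitting. The vertices of $S$ lie in distinct blocks active with $W$, so they inherit the order on those blocks. If $s$ precedes $s'$, then $s$ has a path handle of length $k$ avoiding $W\cup\{s'\}$.

Let $X,Y$ be distinct atoms, and let $s$ be the first vertex of $\sigma(X)\setminus\sigma(Y)$. Call the ordered pair $(X,Y)$ \emph{good} if there is an $s'\in S\setminus\sigma(Y)$, later than $s$, for which exactly one of the following holds:
\[
s'\text{ is adjacent to }s,\qquad\qquad s'\in\sigma(X).
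\]

Suppose that $(X,Y)$ is good, and let $x\in X$. Let $Q$ be a path handle of length $k$ at $s$ avoiding $W\cup\{s'\}$. Adding $x$ to $Q$ gives an induced path with $k+1$ edges. The vertex $s'$ has exactly one neighbour on this path, which is either $s$ or $x$. Neither $s'$ nor any vertex of $Q$ is in $Y$ or has a neighbour in $Y$.

If the neighbour is $s$, we have a branched handle of depth $1$ at $x$ avoiding $Y$. If it is $x$, we delete the far end of $Q$ and obtain one of depth $0$. So it suffices to choose $t$ atoms such that every active ordered pair among them is good.

If $(X,Y)$ is not good, then
\[
\sigma(X)\setminus\sigma(Y)=\{s\}\cup\{s'\in S\setminus\sigma(Y):\ s'\text{ is later than }s\text{ and adjacent to }s\}.
\]
This set is determined by $Y$ and $s$. For a given $Y$, it therefore takes fewer than $t$ values. As the splitting is scattered, fewer than $t^4$ atoms $X$ are active with $Y$ and fail to make $(X,Y)$ good. Among $t$ distinct atoms chosen at random, the expected number of active ordered pairs which are not good is at most $t^2\cdot t^4/(t^7-1)<1$. So a suitable choice exists.
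\end{proof}

\subsection{The Proof of Theorem \ref{approx}}

\begin{proof}
Let $G$ be $H$-free with $|G|\ge m^d$, and suppose that the required blockade does not exist. We have $m^d=t^{26k+25}$. So by Lemma \ref{split}, every blockade of length $t$ and width at least $|G|/t^{26k+15}$ has a splitting.

Start with any blockade of length $t$ and width at least $|G|/t^2$. It is a path $0$-system. We take at most $2k+2$ successive splittings, and each step divides our lower bound on the width by at most $t^{13}$. Since $2+13(2k+1)=26k+15$, all of these splittings exist.

After $k$ splittings, Lemma \ref{longer} gives a path $k$-system. Take a splitting of it. If this is not scattered, Lemma \ref{centre} gives a branched $0$-system. Otherwise Lemma \ref{ordered} gives an ordered path $k$-system, and we take a splitting of that. Either Lemma \ref{centre} or Lemma \ref{leaf} now applies, so again we have a branched $0$-system.

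After $k$ more splittings, Lemma \ref{longer} gives a branched handle of depth at least $k$. This contains an induced copy of $H$, a contradiction.
\end{proof}

\section{The Proof of Theorem \ref{main}}\label{proof}

We first show that a long path of nearly pure blocks is exact in its middle. We then use Theorem \ref{paths} to find a large set on which few vertices are mixed, unless we can make progress in another way. Finally we apply this repeatedly inside a restricted set.

Throughout this section $L=4k+2$, and $c$ is the constant given by Theorem \ref{paths} for $P_L$.

\subsection{Using a Long Path in the Pattern}

\begin{definition}
Let $J$ be a graph on $\{1,\dots,\ell\}$. A blockade $(D_1,\dots,D_\ell)$ \emph{$\eps$-follows} $J$ if for all $i\ne j$, every vertex of $D_i$ has
\begin{itemize}
\item at most $\eps|D_j|$ non-neighbours in $D_j$, when $ij\in E(J)$, and
\item at most $\eps|D_j|$ neighbours in $D_j$, when $ij\notin E(J)$.
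\end{itemize}
We call $J$ the \emph{pattern}.
\end{definition}

\begin{lemma}\label{exact}
Let $G$ be $H$-free and let $\eps\le1/L$. Suppose that $(D_1,\dots,D_L)$ is a blockade of anticonnected sets which $\eps$-follows the path $1,2,\dots,L$. Then no vertex outside these blocks is mixed on all of them.
\end{lemma}

\begin{proof}
Let $k+2\le i<j\le3k+2$. We claim that no vertex $y\in D_j$ is mixed on $D_i$.

Suppose that $y$ is. Since $D_i$ is anticonnected, it contains non-adjacent vertices $x,x'$ such that $y$ is adjacent to $x$ and not to $x'$. For
\[
h\in\{i-k-1,\dots,i-1\}\cup\{j+1,\dots,j+k\}
\]
in turn, choose $p_h\in D_h$ whose adjacency to $x$, $x'$, $y$ and the vertices already chosen is the one prescribed by the pattern. At most $2k+3$ vertices impose a condition, and each excludes at most $\eps|D_h|$ candidates. As $(2k+3)\eps<1$, the choice is possible. Now
\[
p_{i-k-1},\dots,p_{i-1},\,x,\,y,\,p_{j+1},\dots,p_{j+k}
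\]
is an induced path, and the only neighbour of $x'$ on it is $p_{i-1}$. This gives an induced copy of $H$ with centre $p_{i-1}$, which proves the claim.

If $j=i+1$, then every vertex of $D_j$ has a neighbour in $D_i$, so by the claim the two blocks are complete. If $j>i+1$, they are anticomplete in the same way.

Suppose now that an outside vertex $u$ is mixed on each of the $2k+1$ blocks $D_{k+2},\dots,D_{3k+2}$. Choose a neighbour of $u$ in $D_{2k+2}$, and a non-neighbour of $u$ in each of the other $2k$ blocks. The chosen vertices form an induced path, and together with $u$ they induce $H$. This is a contradiction.
\end{proof}

\subsection{Finding a Set on Which Few Vertices Are Mixed}

Let $d$ be as in Theorem \ref{approx}, and put
\[
g=\lceil3/c\rceil+2,\qquad C=8gd+3,\qquad q_0=\max(16,L).
\]

\begin{lemma}\label{step}
Let $q\ge q_0$ be an integer, and let $G$ be an $H$-free graph with $|G|\ge q^C$. Then $G$ has one of the following:
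\begin{itemize}
\item[(a)] a $q^{-2}$-restricted set of size at least $|G|/q^C$;
\item[(b)] a complete blockade of length $q$ and width at least $|G|/q^C$;
\item[(c)] a set $D$ of size at least $|G|/q^C$ such that at most $|G|/q$ vertices lie in $D$ or are mixed on $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\ell=q^g$, $m=\ell^8$ and $w=\lceil|G|/m^d\rceil$. We note that
\[
w\le\frac{2|G|}{m^d}\qquad\text{and}\qquad\frac{w}{4q}\ge\frac{|G|}{q^C}.
\]
By Theorem \ref{approx}, $G$ has a nearly pure blockade of length $m$ and width at least $w$. Keep $\ell$ of its blocks. Let $J$ be the graph on $\{1,\dots,\ell\}$ in which $ij$ is an edge when the $i$th and $j$th blocks have density at least $1-1/m$. Call two vertices in different blocks a \emph{wrong pair} if their adjacency disagrees with $J$.

Choose a random $w$-subset $B_i$ of the $i$th block, independently for each $i$. The expected number of wrong pairs among these sets is at most $\ell^2w^2/m=\ell^{-6}w^2$. Fix a choice with at most this many.

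Delete from $B_i$ every vertex which is in more than $\ell^{-4}w$ wrong pairs with the vertices of some one $B_j$. Each $j$ accounts for at most $w/\ell^2$ deletions. So the remaining set $B_i'$ has size at least $w/2$.

Suppose that for some $i$, every anticomponent of $B_i'$ has size less than $w/(4q)$. Grouping the anticomponents greedily gives $q$ disjoint unions of them, each of size at least $w/(4q)$ and less than $w/(2q)$. These sets are pairwise complete, so (b) holds.

We may therefore assume that each $B_i'$ has an anticomponent of size at least $w'=\lceil w/(4q)\rceil$. It then has an anticonnected subset $D_i$ of size exactly $w'$. Since $\ell^{-4}w\le\ell^{-2}w'$, the blockade $(D_1,\dots,D_\ell)$ $\ell^{-2}$-follows $J$.

Suppose that some vertex $u$ outside $\bigcup_iD_i$ is mixed on at least $\ell/(2q)\ge q^{g-2}$ of the blocks. By Lemma \ref{exact}, the subgraph of $J$ induced by their indices is $P_L$-free. By Theorem \ref{paths}, it has a clique or stable set $I$ with
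\[
|I|\ge q^{(g-2)c}\ge q^3\ge2q^2.
\]
Let $X=\bigcup_{i\in I}D_i$. One of $G[X]$ and its complement has maximum degree at most
\[
w'+\ell^{-2}|X|\le\Big(\frac1{2q^2}+\frac1{\ell^2}\Big)|X|\le\frac{|X|}{q^2}.
\]
So (a) holds.

Otherwise every vertex outside $\bigcup_iD_i$ is mixed on fewer than $\ell/(2q)$ blocks. By averaging, there is a block $D$ on which at most $|G|/(2q)$ of these vertices are mixed. Also $|\bigcup_iD_i|\le\ell w\le|G|/(2q)$. So (c) holds.
\end{proof}

\subsection{Using a Restricted Set}

Write $\kappa(G)=\alpha(G)\omega(G)$.

\begin{observation}\label{sum}
If $(B_1,\dots,B_r)$ is a complete or anticomplete blockade in $G$, then $\kappa(G)\ge\sum_i\kappa(G[B_i])$.
\end{observation}

\begin{proof}
In the complete case, $\omega(G)\ge\sum_i\omega(G[B_i])$, while $\alpha(G)\ge\alpha(G[B_i])$ for each $i$. The other case follows by taking complements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
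Let $\delta$ be given by Theorem \ref{rodl} for $H$ and $\eps=1/q_0$. Put $K=C+1$, and choose $\tau>0$ so small that
\[
\tau\le\frac1{12K},\qquad\delta^\tau\ge\frac12,\qquad2^{1/\tau}\ge\max\big\{(2/\delta)^3,\;q_0^{3K}\big\}.
\]
We prove that every nonempty $H$-free graph $G$ satisfies $\kappa(G)\ge|G|^\tau$. Such a graph then has a clique or stable set of size at least $|G|^{\tau/2}$.

Let $G$ be a counterexample with as few vertices as possible, and let $n=|G|$. Then $n\ge2$, so $n^\tau>\kappa(G)\ge2$, and hence $n>2^{1/\tau}$.

Let $q$ be the largest integer with $q_0\le q\le n^{1/(3K)}$ for which $G$ has a $(1/q)$-restricted set $X$ with
\[
|X|\ge\delta n/q^K.
\]
Such a $q$ exists, since $q_0$ qualifies by Theorem \ref{rodl}. We have
\begin{equation}\label{large}
|X|\ge\delta n^{2/3}\ge2n^{1/3}\ge2q^K.
\end{equation}
Let $F$ be one of $G[X]$ and its complement which has maximum degree at most $|X|/q$. Choosing greedily, we find a stable set of $F$ of size at least $|X|/(|X|/q+1)\ge q/2$. Thus
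\[
q\le2\kappa(G)<2n^\tau<n^{2\tau}\le n^{1/(6K)}.
\]
In particular $q^2\le n^{1/(3K)}$. So by the maximality of $q$,
\begin{equation}\label{nosparser}
G\text{ has no $q^{-2}$-restricted set of size at least }\delta n/q^{2K}.
\end{equation}

We claim that $G$ has a complete or anticomplete blockade of length at least $q/4$ and width at least $\delta n/q^{2K}$.

Put $X_0=X$. Suppose that $0\le i\le q/4$, and that we have defined $X_i\subseteq X$ with $|X_i|\ge(1-2i/q)|X|$. Then $|X_i|\ge|X|/2$. By \eqref{large} we may apply Lemma \ref{step} to $G[X_i]$, and
\[
\frac{|X_i|}{q^C}\ge\frac{|X|}{2q^C}\ge\frac{\delta n}{q^{2K}}.
\]
Outcome (a) contradicts \eqref{nosparser}, and outcome (b) proves the claim. So assume that (c) gives a set $D_i\subseteq X_i$.

Let $X_{i+1}$ consist of the vertices of $X_i\setminus D_i$ which have no $F$-neighbour in $D_i$. Every other vertex of $X_i$ lies in $D_i$, is mixed on $D_i$, or is $F$-adjacent to all of $D_i$. The first two kinds number at most $|X|/q$ by (c). The third kind numbers at most $|X|/q$ by the degree bound on $F$. Hence $|X_{i+1}|\ge|X_i|-2|X|/q$, and the construction continues.

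The sets $D_0,\dots,D_{\lfloor q/4\rfloor}$ are disjoint and pairwise anticomplete in $F$. They therefore form a complete or anticomplete blockade of $G$, which proves the claim.

Each block of this blockade is a proper subset of $V(G)$. By Observation \ref{sum} and the minimality of $G$,
\[
\kappa(G)\ge\frac q4\Big(\frac{\delta n}{q^{2K}}\Big)^\tau
\ge q^{1/2}\cdot\frac12\cdot q^{-1/6}\cdot n^\tau
=\frac{q^{1/3}}2\,n^\tau\ge n^\tau,
\]
where we have used $q\ge16$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{LRSTT10}

\bibitem[APS01]{APS01} N. Alon, J. Pach and J. Solymosi.
\newblock Ramsey-type theorems with forbidden subgraphs.
\newblock Combinatorica 21: 155--170 (2001).

\bibitem[CSSS23]{CSSS23} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl.
\newblock Erd\H{o}s--Hajnal for graphs with no 5-hole.
\newblock Proc. London Math. Soc. 126: 997--1014 (2023).

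\bibitem[EH89]{EH89} P. Erd\H{o}s and A. Hajnal.
\newblock Ramsey-type theorems.
\newblock Discrete Appl. Math. 25: 37--52 (1989).

\bibitem[G87]{G87} A. Gy\'arf\'as.
\newblock Problems from the world surrounding perfect graphs.
\newblock Zastos. Mat. 19: 413--441 (1987).

\bibitem[HJZ26]{HJZ26} S. Huang, Y. Ju and Y. Zhou.
\newblock Erd\H{o}s--Hajnal conjecture beyond five-vertex graphs.
\newblock arXiv:2606.06258 (2026).

\bibitem[HZZ26]{HZZ26} S. Huang, Y. Zhou and Y. Zhou.
\newblock The Erd\H{o}s--Hajnal property for paths.
\newblock arXiv:2611.01963 (2026).

\bibitem[LRSTT10]{LRSTT10} M. Loebl, B. Reed, A. Scott, A. Thomason and S. Thomass\'e.
\newblock Almost all $H$-free graphs have the Erd\H{o}s--Hajnal property.
\newblock An Irregular Mind, Bolyai Soc. Math. Stud. 21: 405--414 (2010).

\bibitem[LS10]{LS10} L. Lov\'asz and B. Szegedy.
\newblock Regularity partitions and the topology of graphons.
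\newblock An Irregular Mind, Bolyai Soc. Math. Stud. 21: 415--446 (2010).

\bibitem[N26]{N26} T. H. Nguyen.
\newblock Erd\H{o}s--Hajnal for excluding paths.
\newblock arXiv:2610.24887 (2026).

\bibitem[NSSa]{NSS5} T. Nguyen, A. Scott and P. Seymour.
\newblock Induced subgraph density. V. All paths approach Erd\H{o}s--Hajnal.
\newblock arXiv:2307.15032 (2023).

\bibitem[NSSb]{NSS6} T. Nguyen, A. Scott and P. Seymour.
\newblock Induced subgraph density. VI. Bounded VC-dimension.
\newblock arXiv:2312.15572 (2023).

\bibitem[NSSc]{NSS7} T. Nguyen, A. Scott and P. Seymour.
\newblock Induced subgraph density. VII. The five-vertex path.
\newblock arXiv:2312.15333 (2023).

\bibitem[RYa]{RYa} B. Reed and Y. Yuditsky.
\newblock Typical $T$-free graphs.
\newblock arXiv:2506.01067 (2025).

\bibitem[RYb]{RYb} B. Reed and Y. Yuditsky.
\newblock The asymptotic $\chi$-boundedness of hereditary families.
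\newblock arXiv:2506.01070 (2025).

\bibitem[R86]{R86} V. R\"odl.
\newblock On universality of graphs with uniformly distributed edges.
\newblock Discrete Math. 59: 125--134 (1986).

\end{thebibliography}
\end{document}
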